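\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\sptone}{\overline{\operatorname{spt1}}}
\newcommand{\mtwospt}{\operatorname{M2spt}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Congruences for smallest parts functions\\ via Liouville's theorem}
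\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the congruences of Ahlgren, Bringmann, and Lovejoy for
Andrews' smallest parts function modulo powers of any prime $\ell\geq5$. The
harmonic Maass forms on which earlier proofs rest are replaced by one
application of Liouville's theorem. The same argument gives the companion
congruences for overpartitions and for partitions without repeated odd parts.
\end{abstract}

\maketitle

\section{Introduction}

Count how often the smallest part occurs in each of the $p(n)$ partitions of
$n$, and call the total $\spt(n)$. The partitions
\[
4,\quad 3+1,\quad 2+2,\quad 2+1+1,\quad 1+1+1+1
\]
contribute $1,1,2,2,4$, so that $\spt(4)=10$. This function is due to Andrews,
who showed \cite[Theorem 4]{An} that
\begin{equation}\label{andrews}
\sum_{n\geq1}\spt(n)q^n=\prod_{n\geq1}\frac1{1-q^n}\cdot
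\Bigg(\sum_{n\geq1}\frac{nq^n}{1-q^n}
+\sum_{n\neq0}\frac{(-1)^nq^{n(3n+1)/2}}{(1-q^n)^2}\Bigg).
\end{equation}

Andrews found that $\spt(5n+4)$, $\spt(7n+5)$, and $\spt(13n+6)$ are divisible
by $5$, $7$, and $13$ respectively. Garvan \cite{Ga} lifted these congruences to
powers of the three primes, and Rolen \cite{Ro} recently showed that no other
prime has a congruence of Andrews' shape. Ono \cite{On} obtained congruences of
a different shape modulo every prime $\ell\geq5$. They are the case $m=1$ of the
following theorem of Ahlgren, Bringmann, and Lovejoy. Smallest parts functions
are taken to vanish off the positive integers.

\begin{theorem}[{\cite[Theorem 1.1]{ABL}}]\label{main}
Let $\ell\geq5$ be prime and let $m\geq1$.
\begin{itemize}
\item[$(i)$] Whenever $\leg{-n}{\ell}=1$,
\[
\spt\left(\frac{\ell^{2m}n+1}{24}\right)\equiv0\pmod{\ell^m}.
\]
\item[$(ii)$] For every integer $n$,
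\[
\spt\left(\frac{\ell^{2m+1}n+1}{24}\right)\equiv
\leg3\ell\spt\left(\frac{\ell^{2m-1}n+1}{24}\right)\pmod{\ell^m}.
\]
\end{itemize}
\end{theorem}

Behind this lies a congruence for the series
\begin{equation}\label{Mdef}
M(\tau):=\sum_{n\geq0}\left(\spt(n)+\frac{24n-1}{12}\,p(n)\right)q^{n-1/24},
\qquad q:=e^{2\pi i\tau},
\end{equation}
under the weight $3/2$ Hecke operators recalled in Section 2. (The series called
$M$ in \cite{ABL} is our $M(24\tau)$.)

\begin{theorem}[{\cite[Theorem 1.2]{ABL}}]\label{hecke}
If $\ell\geq5$ is prime and $m\geq1$, then
\[
M\big|T(\ell^{2m})\equiv\leg3\ell M\big|T(\ell^{2m-2})\pmod{\ell^m}.
\]
\end{theorem}

The original proof starts from Bringmann's theorem \cite{Br} that $M(24\tau)$
can be completed, by a period integral of Dedekind's $\eta$-function, to a
harmonic Maass form of level $576$. It then uses the Hecke theory of such forms
\cite{BO}, a descent to level one through the Fricke involution, and Sturm's
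bound. Ahlgren and Kim \cite[Theorem 3.1 and Corollary 3.2]{AK} later derived
Theorem~\ref{hecke} from an exact identity, found by comparing principal parts;
see also \cite[Section 3.2]{Wi}. Theirs is the simplest earlier proof that we
know. It too depends on Bringmann's theorem and on Hecke operators for harmonic
Maass forms, and this is where the depth of both proofs lies.

Here we do without these results. The series $M$ can be read off from the
Laurent expansion at $z=0$ of an Appell--Lerch sum $R(z,\tau)$, essentially the
generating function for Dyson's rank. This sum fails to be a Jacobi form of
negative index in two ways. Under $z\mapsto z+\tau$ the error is a sum of two
monomials, and under $\tau\mapsto-1/\tau$ it is an entire function of $z$. The
operator $T(\ell^2)-\leg3\ell(1+\ell)$, extended to two variables, cancels the
monomials. Liouville's theorem then forces the second error to disappear as
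well. That error is the source of the period integral, and we never have to
compute it.

Apart from \eqref{andrews}, the proof uses only textbook facts: the pentagonal
number theorem, the transformation law of $\eta$, the quadratic Gauss sum, and
the description of level one forms of weight $2$ in terms of the $j$-function.

\begin{remark}
What is new is the proof of Proposition~\ref{key}, whose statement is due to Ono
\cite[Theorem 2.2]{On}. The comparison of principal parts which follows it is the
idea of Ahlgren and Kim. Studying Appell--Lerch sums through their poles and
difference equations is an old technique, used for example by Atkin and
Swinnerton-Dyer \cite{ASD} and by Zwegers \cite[Chapter 1]{Zw}, who identifies
errors of modularity in this way. Hickerson and Mortenson \cite{HM} used
Appell--Lerch sums to avoid harmonic Maass forms in the study of rank
differences.
\end{remark}

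Two further functions are treated in \cite{ABL}. An overpartition is a partition
together with a choice, for each part size, of whether to overline its first
occurrence. Let $\sptone(n)$ count the smallest parts in those overpartitions of
$n$ whose smallest part is odd. Let $\mtwospt(n)$ count the smallest parts in
those partitions of $n$ which have even smallest part and no repeated odd part.
Our argument handles these two together, without the class number identities
used in \cite{ABL}.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{ABL}}]\label{others}
Let $\ell\geq3$ be prime and let $m\geq1$.
\begin{itemize}
\item[$(i)$] Whenever $\leg{-n}{\ell}=1$,
\[
\sptone(\ell^{2m}n)\equiv
\mtwospt\left(\frac{\ell^{2m}n+1}{8}\right)\equiv0\pmod{\ell^m}.
\]
\item[$(ii)$] For every integer $n$,
\begin{align*}
\sptone(\ell^{2m+1}n)&\equiv\sptone(\ell^{2m-1}n)\pmod{\ell^m},\\
\mtwospt\left(\frac{\ell^{2m+1}n+1}{8}\right)&\equiv
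\leg2\ell\mtwospt\left(\frac{\ell^{2m-1}n+1}{8}\right)\pmod{\ell^m}.
\end{align*}
\end{itemize}
\end{theorem}

Section 2 contains standard facts about Hecke operators, with proofs.
Theorems~\ref{main} and \ref{hecke} are proved in Section 3, and
Theorem~\ref{others} in Section 4.

\section{Preliminaries}

For $\tau$ in the upper half-plane $\HH$ and $z\in\C$, write
\[
e(x):=e^{2\pi ix},\qquad q^x:=e(x\tau),\qquad \zeta^x:=e(xz),\qquad
D:=\frac1{2\pi i}\frac{d}{d\tau},\qquad S:=\smat0{-1}10.
\]
Let $N$ be $24$ or $8$, let $\ell\nmid N$ be prime, and put
$\chi:=\leg{2N}{\ell}$. Thus $\chi=\leg3\ell=\leg{12}\ell$ if $N=24$, which is
the only case needed for $\spt(n)$, and $\chi=1$ if $N=8$. Congruences are
taken in the ring of $\ell$-integral rational numbers.

The Hecke operator $T=T(\ell^2)$ sends $F=\sum f(n)q^{n/N}$ to
\begin{equation}\label{Tdef}
F|T:=\sum_n\left(f(\ell^2n)+\chi\leg{-n}{\ell}f(n)+\ell f(n/\ell^2)\right)q^{n/N}.
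\end{equation}
It preserves the sign of each index $n$ and, since $\ell^2\equiv1\pmod N$, its
class modulo $N$. The higher operators are given by $T(1)=1$ and
$T(\ell^{2m+2})=T(\ell^{2m})T-\ell T(\ell^{2m-2})$. Put $P_0:=1$ and
$P_m:=T(\ell^{2m})-\chi T(\ell^{2m-2})$ for $m\geq1$. Then
\begin{equation}\label{Prec}
P_1=T-\chi,\qquad P_{m+1}=P_mT-\ell P_{m-1}\quad(m\geq1).
\end{equation}
The first two parts of the next lemma are a short form of
\cite[Proposition 2.1]{ABL}.

\begin{lemma}\label{coeff}
Write $F|P_m=\sum f_m(n)q^{n/N}$, and let $m\geq1$.
\begin{itemize}
\item[$(i)$] If $\leg{-n}\ell=1$, then $f_m(n)=f(\ell^{2m}n)$.
\item[$(ii)$] If $\ell\mid n$, then
$f_m(n)-\ell f_{m-1}(n/\ell^2)=f(\ell^{2m}n)-\chi f(\ell^{2m-2}n)$.
\item[$(iii)$] We have $q^{-1/N}|P_m=\ell^mq^{-\ell^{2m}/N}$. If $\chi=1$, then
also $1|P_m=\ell^m$.
\end{itemize}
\end{lemma}

\begin{proof}
The case $m=1$ is read off from \eqref{Tdef}, and we continue by induction. By
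\eqref{Prec},
\[
f_{m+1}(n)-\ell f_m(n/\ell^2)
=\big(f_m(\ell^2n)-\ell f_{m-1}(n)\big)+\chi\leg{-n}\ell f_m(n).
\]
By $(ii)$ for $m$, the expression in parentheses is
$f(\ell^{2m+2}n)-\chi f(\ell^{2m}n)$. This gives $(i)$ and $(ii)$ for $m+1$. For
$(iii)$, both $x_m=\ell^mq^{-\ell^{2m}/N}$ and $x_m=\ell^m$ satisfy
$x_{m+1}=x_m|T-\ell x_{m-1}$ when $m\geq1$.
\end{proof}

\begin{corollary}\label{extract}
Suppose that $F|P_m\equiv0\pmod{\ell^m}$ for all $m\geq0$, and that $H$ is a
series in $q^{1/N}$ with $\ell$-integral coefficients. Write
$F+DH=\sum s(n)q^{n/N}$. Then for $m\geq1$ we have, modulo $\ell^m$,
\[
s(\ell^{2m}n)\equiv0\ \text{ if }\leg{-n}\ell=1,\qquad
s(\ell^{2m+1}n)\equiv\chi s(\ell^{2m-1}n)\ \text{ for all }n.
\]
\end{corollary}

\begin{proof}
For the coefficients of $F$, use part $(i)$ of the lemma, and part $(ii)$ with
$\ell n$ in place of $n$. The coefficient of $q^{k/N}$ in $DH$ is divisible by
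$k$, and each index above is divisible by $\ell^m$.
\end{proof}

Next we write $T$ as a sum over matrices. Let $\cA$ be the set of all
\[
\alpha=\frac1\ell\begin{pmatrix}a&b\\0&d\end{pmatrix},\qquad
ad=\ell^2,\quad d>0,\quad b\in\{0,N,\dots,(d-1)N\},\quad\gcd(a,b,d)=1.
\]
The matrices $\ell\alpha$ represent the primitive integral matrices of
determinant $\ell^2$ modulo left multiplication by $\SL_2(\Z)$. For odd $c$, let
$\epsilon_c$ be $1$ or $i$ according as $c\equiv1$ or $3\pmod4$. Put
$\mu_\alpha:=\leg{2b}\ell\epsilon_\ell$ if $a=d=\ell$, and $\mu_\alpha:=1$
otherwise. Summing over $b$ with $d$ fixed, and using Gauss's evaluation
$\sum_{k\bmod\ell}\leg k\ell e(kn/\ell)=\leg n\ell\epsilon_\ell\sqrt\ell$, we get
\begin{equation}\label{gauss}
\sum_b\frac{\mu_\alpha}{\sqrt d}\,e\Big(\frac{n\,\alpha\tau}N\Big)
=q^{an/(dN)}\cdot
\begin{cases}
1&\text{if }d=1,\\
\chi\leg{-n}\ell&\text{if }d=\ell,\\
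\ell&\text{if }d=\ell^2\text{ and }\ell^2\mid n,\\
0&\text{if }d=\ell^2\text{ and }\ell^2\nmid n.
\end{cases}
\end{equation}
Hence
\begin{equation}\label{Tmat}
(F|T)(\tau)=\sum_{\alpha\in\cA}\frac{\mu_\alpha}{\sqrt d}\,\frac a\ell\,F(\alpha\tau).
\end{equation}

Finally, let $\eta(\tau):=q^{1/24}\prod_{n\geq1}(1-q^n)$. If
$\gamma=\smat abcd\in\SL_2(\Z)$ and $c$ is positive and odd, then
\cite[Chapter 4, Theorem 2]{Kn}
\begin{equation}\label{etafull}
\eta(\gamma\tau)=\leg{2d}c\epsilon_c\,
e\left(\frac{(a+d)c-bd(c^2-1)}{24}\right)\sqrt{-i(c\tau+d)}\;\eta(\tau).
\end{equation}
Let $\cG$ be the set of $\gamma\in\SL_2(\Z)$ with $c>0$ and $a\equiv d\equiv0\pmod N$.
For $N=24$ this gives
\begin{equation}\label{eta}
\eta(\gamma\tau)=\nu(\gamma)\sqrt{-i(c\tau+d)}\;\eta(\tau)\quad(\gamma\in\cG),
\qquad\nu(\gamma):=\leg{2d}c\epsilon_c=\leg{2a}c\epsilon_c.
\end{equation}
The following lemma is classical; compare \cite[Lemma 1]{At}.

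\begin{lemma}\label{perm}
Let $N=24$, and for $\alpha\in\cA$ put
\[
u_\alpha(\tau):=\frac{\mu_\alpha}{\sqrt a}\,\frac{\eta(\tau)}{\eta(\alpha\tau)}.
\]
There is a permutation $\alpha\mapsto\alpha'$ of $\cA$ such that
$\alpha S=\gamma_\alpha\alpha'$ with $\gamma_\alpha\in\cG$, and
$u_\alpha(S\tau)=u_{\alpha'}(\tau)$.
\end{lemma}

\begin{proof}
Right multiplication by $S$ permutes the classes represented by $\cA$. This
defines $\alpha'=\frac1\ell\smat{a'}{b'}0{d'}$ and $\gamma_\alpha\in\SL_2(\Z)$,
and
\[
\gamma_\alpha=\alpha S\alpha'^{-1}=\begin{pmatrix}b/a'&*\\c&-b'/a\end{pmatrix},
\qquad c=\frac{\ell^2}{aa'}.
\]
So $\gamma_\alpha\in\cG$. If $a=\ell$, then $\ell\nmid b$, so $a'=1$, $c=\ell$,
and $\nu(\gamma_\alpha)=\mu_\alpha$. If $a'=\ell$, then likewise $a=1$,
$c=\ell$, and $\nu(\gamma_\alpha)=\leg{-2b'}\ell\epsilon_\ell=1/\mu_{\alpha'}$.
Otherwise $c$ is $1$ or $\ell^2$, and $\nu(\gamma_\alpha)=1$. In each case
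$\nu(\gamma_\alpha)=\mu_\alpha/\mu_{\alpha'}$, and \eqref{eta} gives
\[
\eta(\alpha S\tau)=\frac{\mu_\alpha}{\mu_{\alpha'}}\sqrt{-ia'\tau/a}\;\eta(\alpha'\tau),
\qquad\eta(S\tau)=\sqrt{-i\tau}\,\eta(\tau).
\]
Now divide.
\end{proof}

\section{The $\spt$ function and the proofs of Theorems \ref{main} and \ref{hecke}}

In this section $N=24$ and $\lambda:=\chi(1+\ell)$. Let $M_2^!$ be the space of
weakly holomorphic modular forms of weight $2$ on $\SL_2(\Z)$. These are the
holomorphic functions $g$ on $\HH$ which are Laurent series in $q$, with finitely
many negative powers, and satisfy $g(-1/\tau)=\tau^2g(\tau)$. The main step is
the following.

\begin{proposition}\label{key}
We have $\eta\cdot(M|T-\lambda M)\in M_2^!$.
\end{proposition}

With $x:=\zeta q^n$ in the $n$th term, define
\[
K(z,\tau):=\sum_{n\in\Z}(-1)^nq^{3n^2/2}\frac{x^{1/2}}{1-x}
=\frac i2\sum_{n\in\Z}\frac{(-1)^nq^{3n^2/2}}{\sin\pi(z+n\tau)},
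\qquad R:=\frac K\eta.
\]
These functions are odd and meromorphic in $z$, and change sign under
$z\mapsto z+1$. We apply to them the usual operations on Jacobi forms of weight
$1$ and index $-3/2$:
\begin{align*}
(F|\gamma)(z,\tau)&:=\frac{e^{3\pi icz^2/(c\tau+d)}}{c\tau+d}\,
F\left(\frac z{c\tau+d},\gamma\tau\right),\qquad\gamma=\smat abcd\in\SL_2(\R),\\
(\sigma F)(z,\tau)&:=-q^{-3/2}\zeta^{-3}F(z+\tau,\tau).
\end{align*}
The first is a right action of $\SL_2(\R)$, and iterating the second gives
$\sigma^dF=(-1)^dq^{-3d^2/2}\zeta^{-3d}F(z+d\tau,\tau)$. Following the
development coefficients of Eichler and Zagier \cite[\S3]{EZ}, we also put
\[
\cD F:=\phi_1-3D\phi_{-1}\qquad\text{if}\quad
F=\phi_{-1}(\tau)w^{-1}+\phi_1(\tau)w+O(w^3),\quad w:=2\pi iz.
\]

\begin{lemma}\label{three}
Let $v_r:=q^{-r^2/24}\zeta^{-r/2}$.
\begin{itemize}
\item[$(i)$] We have $\cD R=M$.
\item[$(ii)$] For $d\geq1$ we have
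$(\sigma^d-1)R=h_d:=\sum_{0<r<6d}\leg{12}rv_r$.
\item[$(iii)$] For $\gamma\in\SL_2(\Z)$, the function $K|\gamma-K$ is entire in $z$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Expanding $R$ term by term, we find that $\phi_{-1}=-1/\eta$ and
\[
\eta\phi_1=\frac1{24}+\sum_{n\neq0}
\frac{(-1)^nq^{n(3n+1)/2}}{(1-q^n)^2}\cdot\frac{1+q^n}2.
\]
The substitution $n\mapsto-n$ shows that the factor $(1+q^n)/2$ may be dropped.
Since $\eta D(1/\eta)=-\frac1{24}+\sum_{n\geq1}nq^n/(1-q^n)$, equation
\eqref{andrews} says that $\sum\spt(n)q^{n-1/24}=\phi_1+D(1/\eta)$. Adding
$2D(1/\eta)$ to both sides gives $M=\cD R$.

$(ii)$ After a shift of $n$, the effect of $\sigma$ on $K$ is to multiply the
$n$th term by $x^{-3}$. So
\[
(\sigma-1)K=\sum_n(-1)^nq^{3n^2/2}\big(x^{-1/2}+x^{-3/2}+x^{-5/2}\big)
=\sum_{r=1,3,5}v_r\sum_n(-1)^nq^{(6n-r)^2/24}.
\]
By the pentagonal number theorem and the substitution $n\mapsto1-n$, the inner
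sums are $\eta$, $0$, and $-\eta$. This is the case $d=1$. The general case
follows because $\sigma v_r=-v_{r+6}$ and $\leg{12}{r+6}=-\leg{12}r$.

$(iii)$ The poles of $K$ are simple and lie at the points $\omega=n\tau+k$ with
$n,k\in\Z$. The residue at $\omega$ is
\[
\frac i{2\pi}(-1)^{n+k+nk}e^{3\pi in\omega}.
\]
Hence $K|\gamma$ has simple poles at the points $\omega'=n'\tau+k'$, where
$(n',k')=(n,k)\gamma$, with residues
\[
\frac i{2\pi}(-1)^{n+k+nk}e^{3\pi i\omega'(n+c\omega')/(c\tau+d)}.
\]
Here $n+c\omega'=n'(c\tau+d)$. The sign is $+1$ exactly when $n$ and $k$ are both
even, a condition preserved by $\gamma$. So $K|\gamma$ and $K$ have the same poles
and residues.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
For $\alpha\in\cA$ write $F_\alpha(z,\tau):=F(az/\ell,\alpha\tau)$, so that
$F|\alpha=(a/\ell)F_\alpha$. Define
\begin{equation}\label{Phi}
\Psi:=\sum_{\alpha\in\cA}\frac{\mu_\alpha}{\sqrt d}R_\alpha-\lambda R,\qquad
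\Phi:=\eta\Psi=\sum_{\alpha\in\cA}u_\alpha\cdot(K|\alpha)-\lambda K.
\end{equation}

\emph{Step 1: the monomials cancel.}
Adding $\ell\tau$ to $z$ adds $a\tau=d\cdot\alpha\tau-b$ to $az/\ell$. As $b$ is
even and $d$ is odd, it follows that $\sigma^\ell(R_\alpha)=(\sigma^dR)_\alpha$.
So $(\sigma^\ell-1)R_\alpha=(h_d)_\alpha$ by Lemma~\ref{three}$(ii)$. We sum over
$b$ using \eqref{gauss} with $n=-r^2$, taking $d=1,\ell,\ell^2$ in turn:
\[
(\sigma^\ell-1)\Psi=\sum_{0<r<6}\leg{12}rv_{\ell r}
+\chi\sum_{\substack{0<r<6\ell\\ \ell\nmid r}}\leg{12}rv_r
+\ell\sum_{0<r<6\ell}\leg{12}{\ell r}v_r-\lambda h_\ell.
\]
Now
\begin{equation}\label{scale}
\text{the coefficient of $v_{\ell r}$ in $h_{\ell d}$ is $\chi$ times that of $v_r$ in $h_d$.}
\end{equation}
Thus the first two terms add up to $\chi h_\ell$, the third is $\chi\ell h_\ell$,
and the total is zero. Since every $a$ is odd, $\Psi$ also changes sign under
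$z\mapsto z+\ell$. Therefore
\begin{equation}\label{elliptic}
\Phi(z+\ell,\tau)=-\Phi(z,\tau),\qquad
\Phi(z+\ell\tau,\tau)=-e^{3\pi i(\ell^2\tau+2\ell z)}\Phi(z,\tau).
\end{equation}

\emph{Step 2: Liouville's theorem.}
By Lemma~\ref{perm} and Lemma~\ref{three}$(iii)$, the function
\[
Y:=\Phi|S-\Phi=\sum_{\alpha\in\cA}u_{\alpha'}\cdot\big((K|\gamma_\alpha-K)|\alpha'\big)
-\lambda(K|S-K)
\]
is entire in $z$. Each of the laws \eqref{elliptic}, taken at $(z/\tau,-1/\tau)$,
yields the other one for $\Phi|S=\tau^{-1}e^{3\pi iz^2/\tau}\Phi(z/\tau,-1/\tau)$.
So $Y$ satisfies both. For fixed $\tau$, the continuous function
\[
|Y(z,\tau)|\,e^{3\pi(\operatorname{Im}z)^2/\operatorname{Im}\tau}
\]
then has periods $\ell$ and $\ell\tau$, and is bounded. Hence $Y$ is bounded and
tends to $0$ as $\operatorname{Im}z\to\infty$. By Liouville's theorem $Y=0$, that
is,
\begin{equation}\label{modular}
\Psi(z/\tau,-1/\tau)=\tau(-i\tau)^{-1/2}e^{-3\pi iz^2/\tau}\,\Psi(z,\tau).
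\end{equation}

\emph{Step 3: expansion at $z=0$.}
Write $\Psi=\psi_{-1}w^{-1}+\psi_1w+O(w^3)$. By \eqref{modular},
\[
\psi_{-1}(-1/\tau)=\frac{\psi_{-1}(\tau)}{\sqrt{-i\tau}},\qquad
\psi_1(-1/\tau)=\frac{\tau^2}{\sqrt{-i\tau}}
\left(\psi_1(\tau)-\frac{3\psi_{-1}(\tau)}{4\pi i\tau}\right).
\]
Differentiating the first equation gives
\[
(D\psi_{-1})(-1/\tau)=\frac{\tau^2}{\sqrt{-i\tau}}
\left(D\psi_{-1}(\tau)-\frac{\psi_{-1}(\tau)}{4\pi i\tau}\right).
\]
So $g:=\eta\,\cD\Psi$ satisfies $g(-1/\tau)=\tau^2g(\tau)$. On the other hand,
the chain rule and Lemma~\ref{three}$(i)$ give
$\cD(R_\alpha)=(a/\ell)M(\alpha\tau)$, so $\cD\Psi=M|T-\lambda M$ by
\eqref{Tmat}. In particular $g$ is holomorphic on $\HH$ and is a Laurent series
in $q$ with finitely many negative powers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hecke}]
Let $V:=\C M+\eta^{-1}M_2^!$. If $g\in M_2^!$, then by \eqref{Tmat}
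\begin{equation}\label{stable}
\eta\cdot\big((g/\eta)|T\big)=\sum_{\alpha\in\cA}u_\alpha\cdot(g|_2\alpha),
\end{equation}
where $|_2$ is the usual action in weight $2$. The left side is a Laurent series
in $q$, and the right side is fixed by $|_2S$ by Lemma~\ref{perm}. Together with
Proposition~\ref{key}, this shows that $T$ preserves $V$.

Hence $F:=\ell^{-m}M|P_m$ lies in $V$. Recall that $M_2^!=\C[j]\,Dj$, where
$j=q^{-1}+744+\cdots$ has integer coefficients. So there are a constant $\beta$
and a polynomial $Q$ with
\[
\eta F=\beta\,\eta M+Q(j)Dj.
\]
By Lemma~\ref{coeff}$(iii)$ we have
$F=-\frac1{12}q^{-\ell^{2m}/24}+O(q^{23/24})$, so the coefficient of $q^n$ in
$\eta F$ is $\ell$-integral for $n\leq0$. Now $\eta M=-\frac1{12}+O(q)$, while
$Q(j)Dj$ is a derivative and has no constant term. Thus $\beta$ is
$\ell$-integral. Since $j^kDj=-q^{-k-1}+\cdots$, the negative powers of $q$ show,
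from the leading coefficient down, that $Q$ has $\ell$-integral coefficients.
The same is therefore true of $F$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{Mdef} we have $\sum\spt(n)q^{n-1/24}=M+D(-2/\eta)$. Apply
Theorem~\ref{hecke} and Corollary~\ref{extract}.
\end{proof}

\section{Proof of Theorem \ref{others}}

Now let $N=8$, so that $\chi=1$ and $\lambda=1+\ell$. We run the argument of
Section 3 on a pair of functions exchanged by $S$. The role of $\eta$ is played by
\[
\theta:=\sum_{n\in\Z}q^{(n+1/2)^2/2}=\frac{2\eta(2\tau)^2}{\eta(\tau)},\qquad
\theta^*:=\sum_{n\in\Z}(-1)^nq^{n^2/2}=\frac{\eta(\tau/2)^2}{\eta(\tau)}.
\]
For $\gamma=\smat abcd\in\cG$ we have $2\cdot\gamma\tau=\smat{2a}bc{d/2}(\tau/2)$,
so \eqref{etafull} gives
\[
\theta(\gamma\tau)=\nu(\gamma)\sqrt{-i(c\tau+d)}\;\theta^*(\tau).
\]
Define $u_\alpha$ and $u_\alpha^*$ with $\theta$ and $\theta^*$ in place of
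$\eta$. With the last formula replacing \eqref{eta}, the proof of
Lemma~\ref{perm} shows that
\begin{equation}\label{perm2}
\alpha S=\gamma_\alpha\alpha',\qquad\gamma_\alpha\in\cG,\qquad
u_\alpha(S\tau)=u^*_{\alpha'}(\tau).
\end{equation}

We need the series
\begin{gather*}
G(\tau):=\sum_{n\geq1}\frac{nq^n}{1-q^n},\qquad
E(\tau):=1+24G(\tau)-48G(2\tau),\qquad
t(\tau):=\frac{\eta(\tau)^{24}}{\eta(2\tau)^{24}}=q^{-1}+\cdots,\\
L:=\sum_{n\geq1}q^{n(n+1)/2}\frac{1+q^n}{(1-q^n)^2},\qquad
L^*:=2\sum_{n\geq1}\frac{(-1)^nq^{n^2/2+n}}{(1-q^n)^2}.
\end{gather*}
Here $E$ spans the holomorphic forms of weight $2$ on $\Gamma_0(2)$, and $t$ is a
Hauptmodul for this group.

Let $W$ be the space of pairs $(g/\theta,\,g^*/\theta^*)$, where $g$ is
holomorphic on $\HH$ and is a Laurent series in $q$ with finitely many negative
powers, and $g^*:=g|_2S$ is a power series in $q^{1/2}$. Since $\Gamma_0(2)$ is
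generated by $\pm\smat1101$ and $\smat1021$, these $g$ are the forms of weight $2$
on $\Gamma_0(2)$ with no pole away from $\infty$. They are given by
\begin{equation}\label{level2}
g=E(\tau)\,Q(t(\tau)),\qquad
g^*=-\tfrac12E(\tau/2)\,Q\big(2^{12}/t(\tau/2)\big),\qquad Q\in\C[X].
\end{equation}
Writing $[\,\cdot\,]_0$ for the constant term, we have $[g]_0+2[g^*]_0=0$ by the
residue theorem. Finally, put
\[
C:=\frac1\theta\left(L+\frac{1-4E(\tau)}{24}\right)+D\frac1\theta,\qquad
C^*:=\frac1{\theta^*}\left(L^*+\frac{E(\tau/2)-1}{12}\right)+D\frac1{\theta^*}.
\]
Since $E\equiv1\pmod{24}$, both series have coefficients in $\Z[1/2]$. Moreover
$[\theta C]_0=-\frac14$ and $[\theta^*C^*]_0=0$.

\begin{proposition}\label{key2}
Acting on each component, $T$ preserves $V:=\C\cdot(C,C^*)+W$.
\end{proposition}

\begin{proof}
Formula \eqref{stable} holds for $(\theta,g,u_\alpha)$ and for
$(\theta^*,g^*,u_\alpha^*)$. Since $\cG\subset\Gamma_0(2)S$, we have
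$g|_2\gamma_\alpha=g^*$. So $T$ preserves $W$ by \eqref{perm2}.

Replace $3$ by $1$ in the definitions of $F|\gamma$ and $\cD$. Put
$v_r:=q^{-r^2/8}\zeta^{-r/2}$, $\sigma F:=q^{-1/2}\zeta^{-1}F(z+\tau,\tau)$, and
$\sigma^*:=-\sigma$. With $x=\zeta q^n$, let
\[
K:=\sum_{n\in\Z}q^{n^2/2}\frac{x^{1/2}}{1-x},\qquad
K^*:=\frac12\sum_{n\in\Z}(-1)^nq^{n^2/2}\frac{1+x}{1-x},\qquad
R:=\frac K\theta,\qquad R^*:=\frac{K^*}{\theta^*}.
\]
These are odd in $z$, and the three parts of Lemma~\ref{three} take the following
form.

$(i)$ Termwise expansion gives $K=-w^{-1}+(L+\frac1{24})w+O(w^3)$ and
$K^*=-w^{-1}+(L^*-\frac1{12})w+O(w^3)$. So $(\cD R,\cD R^*)-(C,C^*)$ is the
element of $W$ with $Q=\frac16$.

$(ii)$ The operators $\sigma$ and $\sigma^*$ multiply the $n$th terms of $K$ and
$K^*$, respectively, by $x^{-1}$. So $(\sigma-1)R=v_1$ and
$(\sigma^*-1)R^*=\frac12(v_0-v_2)$. As $\sigma v_r=v_{r+2}$, we obtain
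\[
(\sigma^d-1)R=\sum_{\substack{0<r<2d\\ r\text{ odd}}}v_r,\qquad
\big((\sigma^*)^d-1\big)R^*=\frac{v_0+(-1)^dv_{2d}}2+\sum_{0<k<d}(-1)^kv_{2k}.
\]
Both right sides have the property \eqref{scale} with $\chi=1$.

$(iii)$ At $\omega=n\tau+k$, the residues of $K$ and $K^*$ are
$\frac i{2\pi}e^{\pi in\omega}$ times $(-1)^{k+nk}$ and $(-1)^{n+nk}$,
respectively. Each $\gamma\in\cG$ exchanges the parities of $n$ and $k$, so
$K|\gamma-K^*$ is entire.

Form $\Psi,\Phi$ from $(R,\theta)$ and $\Psi^*,\Phi^*$ from $(R^*,\theta^*)$ as in
\eqref{Phi}. The cancellation in Step 1 used only \eqref{scale}. It yields the
laws \eqref{elliptic} with $\pi i$ in place of $3\pi i$, and with signs $(-,+)$
for $\Phi$ and $(+,-)$ for $\Phi^*$. As $S$ exchanges the two laws,
$\Phi|S-\Phi^*$ satisfies those of $\Phi^*$. It is entire by \eqref{perm2} and
$(iii)$, so it vanishes by Liouville's theorem as in Step 2. Step 3 now gives
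$(\theta\,\cD\Psi)|_2S=\theta^*\,\cD\Psi^*$, and hence
\[
(\cD R,\cD R^*)|(T-\lambda)=(\cD\Psi,\cD\Psi^*)\in W.
\]
In view of $(i)$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{others}]
Suppose that in a pair $(F,F^*)=\beta(C,C^*)+(g/\theta,g^*/\theta^*)\in V$, all
terms with exponent $\leq0$ have $\ell$-integral coefficients. Then
$\beta=-4([\theta F]_0+2[\theta^*F^*]_0)$ is $\ell$-integral, and so are the
coefficients of $q^n$ in $g$ for $n\leq0$. Since $Et^k=q^{-k}+\cdots$, the
polynomial $Q$ in \eqref{level2} has $\ell$-integral coefficients. So $F$ and
$F^*$ have $\ell$-integral coefficients.

Let $Z$ be either $(C,C^*)$ or the sum of this pair and the element of $W$ with
$Q=\frac18$. The only exponents $\leq0$ in $Z$ are $-\frac18$ and $0$. By
Proposition~\ref{key2} and Lemma~\ref{coeff}$(iii)$, the previous paragraph
applies to $\ell^{-m}Z|P_m$. Hence
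\begin{equation}\label{cong2}
C^*|P_m\equiv0,\qquad\Big(C+\frac E{8\theta}\Big)\Big|P_m\equiv0\pmod{\ell^m}
\qquad(m\geq0).
\end{equation}

It remains to relate these two series to the generating functions, which are
\cite[Section 7]{BLO}
\begin{align*}
\sum_{n\geq1}\sptone(n)q^n&=\prod_{n\geq1}\frac{1+q^n}{1-q^n}\cdot
\Bigg(\sum_{n\geq1}\frac{2nq^n}{1-q^{2n}}
+\sum_{n\neq0}\frac{4(-1)^nq^{n^2+n}(1+q^{2n}+q^{3n})}{(1-q^{2n})(1-q^{4n})}\Bigg),\\
\sum_{n\geq1}\mtwospt(n)q^n&=\prod_{n\geq1}\frac{1+q^{2n-1}}{1-q^{2n}}\cdot
\Bigg(\sum_{n\geq1}\frac{nq^{2n}}{1-q^{2n}}
+\sum_{n\neq0}\frac{(-1)^nq^{2n^2+n}}{(1-q^{2n})^2}\Bigg).
\end{align*}
Comparing coefficients of $w$ in the classical partial fraction expansion
\[
\sum_{n\in\Z}\frac{(-1)^nq^{n(n+1)/2}\zeta^{1/2}}{1-\zeta q^n}
=\frac{\zeta^{1/2}}{1-\zeta}\prod_{n\geq1}\frac{(1-q^n)^2}{(1-\zeta q^n)(1-\zeta^{-1}q^n)}
\]
gives
\begin{equation}\label{alt}
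\sum_{n\geq1}(-1)^nq^{n(n+1)/2}\frac{1+q^n}{(1-q^n)^2}=-G(\tau).
\end{equation}

In the first generating function, replace $q$ by $q^{1/2}$. The product becomes
$1/\theta^*$, and the first sum becomes $2G(\tau/2)-2G(\tau)$. On pairing $n$
with $-n$ and using \eqref{alt}, the second sum becomes
\[
4\sum_{n\geq1}(-1)^nq^{n(n+1)/2}\frac{1+q^{n/2}+q^n}{(1-q^n)^2}=2L^*-4G(\tau).
\]
Since $\theta^*D(1/\theta^*)=G(\tau/2)-G(\tau)$, we obtain
\begin{equation}\label{gf1}
\sum_{n\geq1}\sptone(n)q^{4n/8}=\frac{2L^*+2G(\tau/2)-6G(\tau)}{\theta^*}
=2C^*-4D\frac1{\theta^*}.
\end{equation}
In the second generating function, replace $q$ by $-q$. The product becomes
$2q^{1/8}/\theta$. The sum over $n\neq0$ becomes the sum of the terms of $L$ with
even index, which is $\frac12(L-G(\tau))$ by \eqref{alt}. Thus
\begin{equation}\label{gf2}
\sum_{n\geq1}(-1)^n\mtwospt(n)q^{(8n-1)/8}=\frac{L-G(\tau)+2G(2\tau)}\theta
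=C+\frac E{8\theta}-D\frac1\theta.
\end{equation}

By \eqref{cong2}, Corollary~\ref{extract} applies to \eqref{gf1} and \eqref{gf2}.
This gives the congruences for $\sptone$, since $\leg{-4n}\ell=\leg{-n}\ell$, and
part $(i)$ for $\mtwospt$. In part $(ii)$, the two arguments of $\mtwospt$ are
either both non-integral, or are integers differing by an odd multiple of
$(\ell^2-1)/8$. The sign in \eqref{gf2} therefore contributes the factor
$(-1)^{(\ell^2-1)/8}=\leg2\ell$.
\end{proof}

\end{document}
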